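# Automorphisms of hierarchically hyperbolic groups: a structure theorem and a Tits alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a hierarchically hyperbolic group in which the stabilizer of each domain acts weakly acylindrically on that domain. We attach to $G$ a finite hierarchy of JSJ decompositions. It yields a homomorphism from a finite index subgroup of $Out(G)$ to a product of mapping class groups of 2-orbifolds and general linear groups, and a decomposition of the kernel into layers of three explicit kinds. As a consequence, every subgroup of $Out(G)$ is virtually polycyclic or contains a non-abelian free group. Neither colorability nor single endedness is assumed. This extends Sela's structure theory and answers his question on finite generation.

&nbsp;

For a one-ended hyperbolic group $\Gamma$, the JSJ decomposition determines $Out(\Gamma)$ almost completely. A finite index subgroup maps onto a product of mapping class groups of 2-orbifolds, and the kernel is finitely generated (f.g.) and virtually abelian ([Se1], [Le]).

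Sela ([Se2], [Se3]) set out to extend this picture to hierarchically hyperbolic groups (HHGs). His main results, theorems 3.1 and 3.2 in [Se3], have three kinds of hypotheses. The group $G$ is colorable. The actions on certain complexes of [BBF], and the actions of domain stabilizers on their domains, are weakly acylindrical. The higher rank Makanin–Razborov diagram is single ended.

The outcome is a higher rank JSJ decomposition, on whose orbifolds $Out(G)$ acts through a groupoid, possibly with several morphisms for one automorphism. A homomorphism appears only after the boundary components are capped with discs, and its kernel is not determined. If there are no QH and no virtually abelian vertex groups, $Out(G)$ is shown to be locally virtually nilpotent. Question 2 in [Se3] asks whether it is then f.g., and whether it is virtually abelian.

We keep a single hypothesis: *the stabilizer of each domain acts weakly acylindrically on that domain.* This is a form of the hierarchical acylindricity of [DHS], and it holds for mapping class groups and compact special groups. We associate with $G$ finitely many acylindrically hyperbolic subquotients, called sections, each with a JSJ tree, and prove the following.

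- A finite index subgroup of $Out(G)$ has a homomorphism $\eta$ to a product of general linear groups and mapping class groups of orbifolds, *with their boundaries retained*. The kernel has a finite series whose factors are f.g. virtually abelian groups, groups of twists, and groups that come from relative automorphisms of free products (theorem 4.1).
- Every subgroup of $Out(G)$ is virtually polycyclic or contains $F_2$ (theorem 4.2). In particular, in the situation of Sela's question $Out(G)$ is f.g. and virtually nilpotent (corollary 4.3).
- If $G$ is single ended in the sense of section 4, then $\ker\eta$ is virtually polycyclic. After one more general linear factor is added, the kernel is f.g. and virtually abelian, as it is for hyperbolic groups (theorem 4.4).

Some things are not proved. We do not determine the image of $\eta$, or show that $Out(G)$ is always f.g. Our decomposition is built without Makanin–Razborov diagrams, and we do not prove that it agrees with Sela's, or that the two notions of single endedness coincide. Theorems 4.1 and 4.2 and corollary 4.3 assume neither notion. The second half of Sela's question is answered, in our terms, only for groups acting on products of hyperbolic spaces, which is the setting in which he poses it (corollary 4.5).

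Balasubramanya and Fernós [BF] record a conjecture of Sela on a homomorphism like $\eta$, and reduce it to irreducible factors when no maximal domain is a quasi-line. The Tits alternative for $Out(G)$ was known for right-angled Artin groups ([CV], [Ho]), for certain relatively hyperbolic groups ([GL3], [Ho]), and for virtually special groups [Fi1]. Fioravanti has also proved finite generation for special groups [Fi2].

Our induction through maximal products is modelled on [CV], [DW] and [Fi1], and our treatment of twists on [Le]. The main new step is a rigidity theorem, theorem 2.1. It combines the limiting argument of Bestvina, Paulin and Rips–Sela [RS] with the corner argument of Kropholler [Kr], which takes the place of colorability.

## §1. Sections and products of an HHG

We refer to [BHS] for the definition of an HHG $(G,\mathfrak S)$. The projections $\pi_V:G\to CV$ are taken to be equivariant and coarsely onto. We call $\pi_V(x)$ the $V$-coordinate of $x$, and write $d_V(x,y)$ for the distance between coordinates.

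In this paper a *domain* is an element $V\in\mathfrak S$ with $CV$ unbounded. The remaining spaces have uniformly bounded diameter and play no role. The *subdomains* of $U$ are the domains $V\sqsubseteq U$, and the *level* of $U$ is the maximal length of a chain of subdomains. Levels are bounded, and pairwise orthogonal families have at most $\nu$ members, for some $\nu$.

The following facts hold for a suitable constant $E$. The first five are in [BHS], and the last is theorem 5.1 in [PS].

- **(H1)** If $V\pitchfork W$, then $d_V(x,\rho^W_V)\le E$ or $d_W(x,\rho^V_W)\le E$.
- **(H2)** If $W\sqsubsetneq V$ and $d_W(x,y)>E$, then every geodesic from $\pi_V(x)$ to $\pi_V(y)$ passes within $E$ of $\rho^W_V$.
- **(H3)** Up to multiplicative and additive constants, $d(x,y)$ is the sum of those $d_W(x,y)$ that are at least $E$. It is also bounded in terms of $\sup_W d_W(x,y)$.
- **(H4)** For every $C$ there is $N$ with this property: if $N$ subdomains of $U$ of level $\ell$ have $d_W(x,y)\ge E$, then some subdomain of $U$ of higher level has $d_W(x,y)\ge C$.
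- **(H5)** Three points have a median $\mu(x,y,z)$, whose coordinates are $E$-close to the centers of the corresponding triangles. Given $x,y$ and $V$, there is a point $[x,y]_V$ whose $W$-coordinate is $E$-close to $\pi_W(x)$ if $W\sqsubseteq V$, to $\pi_W(y)$ if $W\perp V$, and to $\rho^V_W$ otherwise.
- **(H6)** For any subgroup $A$, the maximal domains $W$ with $\pi_W(A)$ unbounded are pairwise orthogonal. They are called the *eyries* of $A$.

Let $G_V$ be the stabilizer of $V$. Let $\Pi_V$ be the product region, that is, the set of points that are $E$-close to $\rho^V_W$ whenever $V\pitchfork W$ or $V\sqsubsetneq W$. "Virtually cyclic" always includes finite. An automorphism is *inner on* a subgroup if it agrees there with an inner automorphism.

**Definition 1.1** (cf. definition 2.1 in [Se2]). An action on a hyperbolic space is *weakly acylindrical* if there is $r_0$ with the following property. For every $\epsilon$ there are $L,N$ such that, whenever $d(x,y)\ge L$, the elements that move both $x$ and $y$ at most $\epsilon$ are covered by $N$ translates of the set of elements that move every point at most $r_0$.

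**From now on, $G_V$ acts weakly acylindrically on $CV$ for every domain $V$.**

The condition is automatic for quasi-lines and quasi-rays, and is insensitive to finite index. It is assumed in theorem 3.2 of [Se3]. It follows from the assumption of theorem 3.1 there, because $CV$ embeds isometrically in the relevant quasi-tree of metric spaces.

A domain $V$ is *regular* if $G_V$ acts coboundedly on $\Pi_V$. A subset $A\subset G$ *fills* $V$ if there is $r$ such that every $x\in G$ has some $a\in A$ with $d_W(a,x)\le r$ for all $W\sqsubseteq V$.

**Lemma 1.2.**

1. *Minimal domains are regular, and $V$ is regular if and only if $G_V$ fills $V$. Only finitely many regular $V$ have $\Pi_V$ meeting a given ball.*
2. *Let $V_1,\dots,V_k$ be regular, $k\ge0$, and let $A=\bigcap G_{V_i}$. If, for each $i$, $W$ is nested in or orthogonal to $V_i$, then the points $[x,1]_W$, $x\in G$, lie in a bounded neighborhood of $A$. The eyries of $A$ are the maximal such $W$, and they are regular.*

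*Proof.* (1) Suppose that every $x\in\Pi_V$ is within a fixed distance of some $y$ with $d_V(x,y)\ge E$. Then $d_{x^{-1}V}(1,x^{-1}y)\ge E$. By (H3) only finitely many domains $x^{-1}V$ occur, so $V$ is regular.

If $V$ is minimal, take $y=[y',x]_V$, where $d_V(x,y')$ is at least $3E$ and uniformly bounded. If $G_V$ fills $V$, fix $y_0$ with $d_V(1,y_0)$ large, choose $a\in G_V$ close to $x$ in all subdomains of $V$, and take $y=[ay_0,x]_V$. In both cases (H3) bounds $d(x,y)$.

Conversely, a regular $V$ is filled by $G_V$ because $[x,x]_V\in\Pi_V$. The last claim follows from coboundedness, since there are finitely many orbits of domains.

(2) A domain that is transverse to $V_i$, or properly contains it, is not nested in $W$. So the corresponding coordinates of $[x,1]_W$ are uniformly close to those of $[1,1]_W$. Hence $[x,1]_W$ lies at bounded distance from each $\Pi_{V_i}$, therefore from each $G_{V_i}$, and therefore from their intersection. Thus $A$ fills every such $W$. It has bounded projection to every other domain. An eyrie is fixed and filled by a finite index subgroup of $A$, so it is regular. ∎

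**Lemma 1.3.** *Given $V$ and $\epsilon$, there are $x\in\Pi_V$ and $M$ such that every $k\in G_V$ that moves all points of $CV$ at most $\epsilon$ satisfies $d_W(x,kx)\le M$ for all $W\sqsubseteq V$. The constant $M$ can be taken independent of $V$.*

*Proof.* Choose $x,y\in\Pi_V$ with $d_V(x,y)>2\epsilon+10E$. For $W\sqsubsetneq V$, (H2) gives $d_W(x,kx)\le E$ or $d_W(y,ky)\le E$. In either case $d_W(x,kx)\le E+2\sup_{W'}d_{W'}(x,y)$. Uniformity holds because there are finitely many orbits of domains. ∎

Let $U$ be regular, with $CU$ not a quasi-line. Let $K_U\lhd G_U$ consist of the elements with bounded displacement on $CU$, and put $Q_U=G_U/K_U$. A subdomain of $U$ is *isolated* if no subdomain of $U$ is orthogonal to it. For example, $U$ itself is isolated.

**Proposition 1.4.**

1. *There is $M$ such that $d_W(x,kx)\le M$ for all $x\in G$, $k\in K_U$ and $W\sqsubseteq U$. The group $K_U$ fixes every subdomain of $U$.*
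2. *For every $r$, the set of $g\in G_U$ with $d_W(1,g)\le r$ for all $W\sqsubseteq U$ has finite image in $Q_U$.*
3. *$Q_U$ is finitely presented.*
4. *If $V$ is isolated, its stabilizer in $Q_U$ acts acylindrically on $CV/K_U$, with constants independent of $V$.*
5. *A non-trivial subgroup of $Q_U$ that is normalized by a finite index subgroup contains $F_2$. No two such subgroups commute.*

*Proof.* (1) The action on $CU$ is cobounded and $CU$ is not a quasi-line, so $\partial CU$ has at least three points. The group $K_U$ fixes them, and so moves the center of an ideal triangle a bounded amount. By normality its displacement is uniformly bounded on all of $CU$. Lemma 1.3 gives the required bound at one point $x$. Normality extends it to $G_Ux$, and it extends to $G$ because $G_U$ fills $U$.

If $kW\neq W$, these two domains are transverse or orthogonal. Then the points $[x,1]_W$ have unbounded $W$-coordinates and bounded $kW$-coordinates. This contradicts $d_{kW}(y,y')\ge d_W(y,y')-2M$.

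(2) Fix $x,y$ with $d_U(x,y)$ large. By (H3), the points $[gx,1]_U$ and $[gy,1]_U$ range over a finite set. If $g$ and $g'$ give the same pair, then $g^{-1}g'$ moves $\pi_U(x)$ and $\pi_U(y)$ at most $2E$. Such elements lie in finitely many cosets of $K_U$.

(3) The group $G$ is finitely presented [BHS], and $x\mapsto[x,x]_U$ is a coarsely Lipschitz retraction to $\Pi_U$. So $G_U$ is finitely presented [Al]. By (1) and (2), $K_U$ is at finite Hausdorff distance from the coarsely connected set $\{[1,y]_U:y\in G\}$. Hence $K_U$ is f.g.

(4) By (1), $CV/K_U$ is quasi-isometric to $CV$. By definition 1.1, it suffices to bound the number of images in $Q_U$ of elements $k\in G_U\cap G_V$ that move every point of $CV$ at most $2r_0$. Take $x\in\Pi_V$ from lemma 1.3. Since $V$ is isolated, both $x$ and $kx$ are close to $\rho^V_W$ in every subdomain $W$ of $U$ that is not nested in $V$. So $d_W(x,kx)$ is uniformly bounded for $W\sqsubseteq U$. Conjugate by an element of $G_U$ that is close to $x$ in these domains, and apply (2).

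(5) Such a subgroup has unbounded orbits in $CU/K_U$, since otherwise coboundedness would give it bounded displacement. Its limit set is therefore the whole boundary. By (4) and [Os] it contains $F_2$ and a loxodromic element, and the centralizer of that element is virtually cyclic. ∎

A *section* is a finite index subgroup $Q$ of some $Q_U$. The *eyries* of a subgroup of $Q$ are those eyries of its preimage in $G_U$ that are nested in $U$. The other eyries of the preimage are orthogonal to $U$.

**Lemma 1.5.** *Every infinite subgroup of a section has an eyrie.*

*Proof.* Let $A$ be the preimage, and suppose that $\pi_W(A)$ is bounded for each $W\sqsubseteq U$. By proposition 1.4(2) the diameters are not uniformly bounded. Let $\ell$ be the highest level at which they are not. In this proof we consider only subdomains of $U$ of level $\ell$. By (H4) there is $N$ such that each $a\in A$ has $d_W(1,a)\ge E$ for at most $N$ of them.

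Choose $a_n\in A$ and $W_n$ with $d_{W_n}(1,a_n)\to\infty$. Pass to a subsequence so that, for each $W$, the inequality $d_W(1,a_n)\ge E$ holds for all large $n$ or fails for all large $n$. At most $N$ domains are of the first kind. So there is $M$ with $\limsup_n d_W(1,a_n)<M$ for every $W$.

Put $g_0=1$, $g_j=g_{j-1}a_{n_j}$ and $V_j=g_{j-1}W_{n_j}$. Choose $n_j$ so large that both $d_{V_j}(1,g_j)$ and $d_{V_j}(g_{j-1},g_j)$ exceed $E+(N+1)M$, while $d_{V_i}(g_{j-1},g_j)<M$ for $i<j$. Then $V_1,\dots,V_{N+1}$ are distinct, and each has $d_{V_j}(1,g_{N+1})\ge E$. This is a contradiction. ∎

Call a group *wide* if it is neither virtually cyclic nor acylindrically hyperbolic. A subgroup of a section is *reducible* if it is infinite and lies in a wide subgroup. Both notions are preserved by automorphisms.

A *complete family* in $U$ is a set $\sigma$ of at least two pairwise orthogonal regular subdomains, such that no subdomain of $U$ is orthogonal to all of them.

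Let $P$ be the stabilizer in $Q$ of a complete family $\sigma$. We also allow $P=G$, with $\sigma$ its set of eyries, which are regular by lemma 1.2. Suppose that $\sigma$ consists of $n$ quasi-lines and $k$ other domains $V_1,\dots,V_k$. The stabilizer $P_i$ of $V_i$ in $P$ has a natural map $q_i:P_i\to Q_{V_i}$, by proposition 1.4(1). Put $Q_i=q_i(P_i)$ and $R=\bigcap\ker q_i$, with $R=P$ if $k=0$.

**Proposition 1.6.**

1. *The image of $\bigcap P_i$ in $\prod Q_{V_i}$ has finite index. In particular the $Q_i$ are sections.*
2. *$R$ has a characteristic finite index subgroup $\Lambda\cong\mathbb Z^n$, on which $P$ acts through a finite group.*
3. *$P$ is f.g., and it is wide if $|\sigma|\ge2$.*

*Proof.* The preimage of $P$ in $G$ is commensurable with $A=G_U\cap\bigcap_{V\in\sigma}G_V$. If $P=G$, omit $G_U$ and use (H3) in place of proposition 1.4(2) for $U$.

(1) For $g\in G_{V_i}$, lemma 1.2 gives $a\in A$ at bounded distance from $[g,1]_{V_i}$. By proposition 1.4(2), $a^{-1}g$ has finitely many possible images in $Q_{V_i}$, and $a$ has finitely many in $Q_{V_j}$ for $j\neq i$. So each factor of $\prod Q_{V_i}$ is covered by finitely many cosets of the image of $A$.

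(2) Let $P_0$ be the finite index subgroup that fixes each member of $\sigma$ and the ends of each quasi-line. The translation numbers along the quasi-lines define a homogeneous quasimorphism $\beta:P_0\to\mathbb R^n$.

Consider elements of $R_0=R\cap P_0$ on which $\beta$ is bounded. By lemma 1.3 their coordinates are uniformly bounded in the subdomains of members of $\sigma$. Any other subdomain of $U$ is transverse to, or properly contains, a member of $\sigma$, so their coordinates are uniformly bounded there too. Hence there are finitely many such elements.

Since $\beta$ is bounded on commutators, $R_0$ has finitely many commutators and is finite-by-abelian. So $\beta|_{R_0}$ is a homomorphism with finite kernel and discrete image. The argument of (1), applied to $[x,1]_V$ for a quasi-line $V\in\sigma$, shows that the image is unbounded near each coordinate axis. Thus it has rank $n$. Finally, $\beta$ is invariant under conjugation by $P_0$, so $P_0$ centralizes $\Lambda$.

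(3) Finite generation follows from (1), (2) and proposition 1.4(3). If $|\sigma|\ge 2$ then $P$ is not virtually cyclic. If $n>0$, then $R$ is an infinite amenable normal subgroup, which an acylindrically hyperbolic group cannot have [Os]. If $n=0$, a finite index subgroup of $P$ has two infinite normal subgroups that commute modulo a finite group. In a non-elementary acylindrical action both would be non-elementary [Os]. But a loxodromic element of the first centralizes a finite index subgroup of the second, which is impossible. ∎

**Proposition 1.7.** *Let $Q$ be a section.*

1. *The stabilizer of a non-empty family of pairwise orthogonal non-isolated subdomains lies in the stabilizer of a complete family.*
2. *An infinite subgroup is reducible if and only if its eyries are not isolated. Otherwise it is virtually cyclic or acylindrically hyperbolic, and it contains an infinite cyclic subgroup that is not reducible.*
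3. *Every wide subgroup lies in a maximal one. The maximal wide subgroups are self-normalizing, are stabilizers of complete families, and form finitely many conjugacy classes.*
4. *A subgroup of $Q$ that does not contain $F_2$ is virtually polycyclic.*

*Proof.* (1) If $V$ is nested in two regular domains, lemma 1.2(2) gives a regular domain that contains $V$ and is nested in both. So a subdomain $V$ of $U$ has a least regular domain $\hat V\sqsubseteq U$ containing it. If $V$ is orthogonal to a minimal subdomain $V'$, then lemma 1.2(2), applied to $U$ and $V'$, shows that $\hat V\perp V'$. In particular $\hat V$ is not isolated if $V$ is not.

Given the family $\tau$, let $\sigma_1$ be the set of eyries of $G_U\cap\bigcap_{V\in\tau}G_{\hat V}$ that are nested in $U$. A minimal subdomain of one $V\in\tau$ is nested in $\hat V$ and orthogonal to the other hulls, so $\sigma_1\ne\emptyset$. Each member of $\sigma_1$ is regular. It is nested in or orthogonal to $\hat V$, so it is not isolated. By lemma 1.2(2), the eyries of $G_U\cap\bigcap_{W\in\sigma_1}G_W$ that are nested in $U$ form a complete family. This family depends only on $\tau$.

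(2) If the eyries are not isolated, the subgroup is reducible by (1) and proposition 1.6. Otherwise there is a single eyrie $V$, and the subgroup acts acylindrically on $CV/K_U$ with unbounded orbits. By [Os] it is not wide, and it contains a loxodromic element. Hence wide subgroups have non-isolated eyries, and so do their infinite subgroups. The loxodromic element therefore generates a subgroup that is not reducible.

(3) The union of a chain of wide subgroups is wide, since two independent loxodromic elements would lie in one term. So maximal ones exist. By (1) and (2) they are stabilizers of complete families. The normalizer of a reducible subgroup preserves its eyries and is therefore reducible, so maximal wide subgroups are self-normalizing.

For a complete family $\sigma$, the partial realization axiom gives a point uniformly close to $\Pi_U$ and to each $\Pi_V$, $V\in\sigma$. The preimage of $Q$ moves this point into a fixed ball. Lemma 1.2(1) then leaves finitely many possibilities for $\sigma$.

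(4) Such a subgroup is virtually cyclic or wide. Apply (3), proposition 1.6, and induction on the level of $U$. ∎

We call the maximal wide subgroups the *products* of $Q$. We also regard $G$ itself as a product.

**Proposition 1.8.** *For a product $P$, restriction and projection define a homomorphism from a finite index subgroup of $Out(P)$ to $GL(\Lambda)\times\prod Out(Q_i)$. Its kernel is f.g. and virtually abelian, and is finite if $\Lambda=0$.*

*Proof.* Let $N_i\le P/R$ consist of the elements that lie in $P_i$ and in $\ker q_j$ for all $j\ne i$. Then $N_i$ embeds in $Q_i$ with finite index. The group $N=\prod N_i$ is normal of finite index in $P/R$, and it has trivial centralizer by proposition 1.4(5). The same proposition shows that $R$ is the largest normal subgroup of $P$ without $F_2$. So $R$ is characteristic.

Let $\alpha\in Aut(P)$, and choose finite index subgroups $N_i'\le N_i$ with $\alpha(N'_i)\le N$. The projections of the groups $\alpha(N_i')$ to $Q_j$ commute with each other and generate a finite index subgroup. So exactly one of them is non-trivial. As $\alpha$ is injective, it permutes the $N_i$ up to commensurability. Modulo $R$, the group $P_i$ is the commensurator of $N_i$, and $\ker q_i$ is the set of elements that centralize a finite index subgroup of $N_i$. Thus $\alpha$ permutes the pairs $(P_i,\ker q_i)$.

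Consider the automorphisms that preserve each pair and act trivially on $\Lambda/3\Lambda$. The inner ones among them are inner on each $Q_i$. They are trivial on $\Lambda$, because the level 3 congruence subgroup is torsion-free. This defines the homomorphism.

An automorphism representing an element of the kernel acts on each $Q_i$ as conjugation by a unique $u_i\in Q_i$. Inner automorphisms realize a finite index subgroup of the tuples $(u_i)$. So a finite index subgroup of the kernel is represented by automorphisms that are trivial on $\Lambda$ and on $N$, hence on $P/R$. A finite index subgroup of these is trivial on $P/\Lambda$ as well, and is the f.g. abelian group of cocycles $Z^1(P/\Lambda,\Lambda)$. ∎

## §2. Rigid subgroups of a section

Fix a section $Q\le Q_U$. A *splitting* is an action on a simplicial tree with no global fixed point. It is *relative to* a family of subgroups if each of them is elliptic.

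**Theorem 2.1.** *Let $B\le Q$ be f.g., and neither virtually cyclic nor reducible. Let $\mathcal D$ be a finite family of f.g. subgroups of $B$, such that every reducible subgroup of $B$ is conjugate in $B$ into one of them. Suppose that $B$ has no splitting relative to $\mathcal D$ over a virtually cyclic or reducible subgroup.*

*Then the automorphisms of $Q$ that are inner on each member of $\mathcal D$ have only finitely many restrictions to $B$, up to conjugation in $Q$.*

We call the excluded splittings *forbidden*. The proof needs three lemmas.

**Lemma 2.2.** *Let $Z$ be a set, with an equivalence relation $\sim_\zeta$ on $Z\setminus\{\zeta\}$ for each $\zeta\in Z$. Suppose that:*

- *for distinct $\alpha,\zeta,\zeta'$, either $\alpha\sim_\zeta\zeta'$ or $\alpha\sim_{\zeta'}\zeta$;*
- *for any $\alpha,\beta$, only finitely many $\zeta$ have $\alpha\not\sim_\zeta\beta$.*

*Then $Z$ is one vertex class of a canonical bipartite tree, in which the edges at $\zeta$ correspond to the classes of $\sim_\zeta$. If a group preserves the relations and is transitive on $Z$, and each relation has at least two classes, then the action on the tree is minimal and has no fixed point.*

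*Proof.* Say that $\zeta$ is between $\alpha$ and $\beta$ if $\alpha\not\sim_\zeta\beta$. The hypotheses make $Z$ a discrete pretree. Add one vertex for each maximal set of pairwise adjacent points, joined to the points of that set. The result is a tree (see [Bo, §3]). In the last situation every vertex lies on a path between two points of $Z$, and no point of $Z$ is a leaf. This gives the final claim. ∎

For $H\le B$, a subset of $B$ is *$H$-finite* if it lies in finitely many cosets $Hg$. Let $\Omega$ be a $B$-set in which each member of $\mathcal D$ fixes a point. For $A\subset\Omega$ and $\alpha\in\Omega$, put $A_\alpha=\{g\in B:g\alpha\in A\}$.

A *wall* is a pair $(A,H)$ such that $H$ is finite or reducible, $HA=A$, and $A_\alpha\setminus A_\beta$ is $H$-finite for all $\alpha,\beta$. The wall is *trivial* if $A_\alpha$ or its complement is $H$-finite. This does not depend on $\alpha$.

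**Lemma 2.3.** *Under the hypotheses of theorem 2.1, every wall is trivial.*

*Proof.* Let $c(H)$ be the sum of $(\nu+1)^{\mathrm{level}(V)}$ over the eyries $V$ of $H$. It is invariant under conjugation and commensurability. If $J\le H$, each eyrie of $J$ is nested in one of $H$. So $c(J)\le c(H)$, with equality only if the eyries are the same. Suppose there is a non-trivial wall, and choose one, over all $\Omega$, with $c(H)$ minimal.

Suppose first that $H$ is finite. The sets $A_\alpha$ lie in one almost equality class of subsets of $B$. This class is invariant under right translation, and contains neither $\emptyset$ nor $B$. By the almost stability theorem ([DD], III.8.5), it is the vertex set of a $B$-tree with finite edge groups. No vertex is fixed by $B$, and each member of $\mathcal D$ fixes some $A_\alpha$. This is a forbidden splitting.

So $H$ is reducible. Let $\Sigma\le B$ be the stabilizer of its set of eyries. It is reducible and contains $H$, so it fixes a point $o\in\Omega$. After adjoining the orbit $B/\Sigma$ to $\Omega$ and pulling back $A$, we may assume that the stabilizer of $o$ is exactly $\Sigma$.

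Take $g\notin\Sigma$, and put $H'=gHg^{-1}$ and $J=H\cap H'$. Then $c(J)<c(H)$, since otherwise $J$, $H$ and $H'$ would have the same eyries. Let $A'$ be the one of $A$, $\Omega\setminus A$ that misses $go$. Let $A''$ be the one of $gA$, $\Omega\setminus gA$ that misses $o$. Put $C=A'\cap A''$.

*The pair $(C,J)$ is a wall.* Suppose that $k\alpha\in C$ and $k\beta\notin A'$. Then $k=hf$, with $h\in H$ and $f$ in a finite set. We have $h(f\alpha)\in A''$ and $ho=o\notin A''$. So $h$ lies in an $H'$-finite subset of $H$, and such a subset is $J$-finite. The case $k\beta\notin A''$ is symmetric, because $H'$ fixes $go$.

*The set $C$ misses the orbit $Bo$.* Suppose that $bo\in C$. Then $C_{bo}\supset bHb^{-1}$, and the complement of $C_o$ contains $H$. By minimality $(C,J)$ is trivial, so $H$ or $bHb^{-1}$ is $J$-finite. This gives $c(H)\le c(J)$, a contradiction.

Now put $Z=Bo$. Declare $\alpha\sim_\zeta\beta$ if no translate $bA$ with $bo=\zeta$ separates $\alpha$ from $\beta$. The statement just proved is the first hypothesis of lemma 2.2, and the wall condition gives the second. The edge groups of the resulting tree lie in conjugates of $\Sigma$.

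If $D\in\mathcal D$ fixes $t\in\Omega$, then for $d\in D$ the set $A_o\triangle A_{do}$ lies in the union of $A_o\triangle A_t$ and one right translate of it. So $D$ has a bounded orbit in the tree, and is elliptic. There are no forbidden splittings, so $\sim_o$ has at most one class.

Hence $A$ or its complement, say $A$, meets $Z$ in a subset of $\{o\}$. If $Z=\{o\}$ or $A\cap Z=\emptyset$, the wall is trivial. Otherwise $A_o=\Sigma=A_o\setminus A_\beta$ for any $\beta\in Z\setminus\{o\}$, and again the wall is trivial. ∎

**Lemma 2.4.** *For $e\in G$ there is $M_e$ such that $d_V(\rho_V^{g^{-1}V},\rho_V^{gV})\le M_e$ whenever $g$ is conjugate to $e$ and $V\pitchfork gV$.*

*Proof.* We may assume that $g=e$ and that the distance $M$ in question exceeds $10E$. Choose $y$ with $\pi_V(y)$ far from both points. By (H1) and induction, the $e^jV$-coordinate of $y$ is $E$-close to $\rho^{e^{j-1}V}_{e^jV}$ for $j>0$, and to $\rho^{e^{j+1}V}_{e^jV}$ for $j<0$. In particular the domains $e^jV$ are distinct.

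It follows that $d_{e^jV}(y,e^ky)\ge M-2E$ for $0<j<k$. On the other hand, $d(y,e^ky)\le 2|y|+k|e|$. Let $k\to\infty$. Then (H3) bounds $M$ in terms of $|e|$. ∎

*Proof of theorem 2.1.* Suppose that automorphisms $\varphi_n$, inner on each member of $\mathcal D$, have pairwise non-conjugate restrictions to $B$. Fix a finite symmetric generating set $S$ of $B$ and a non-principal ultrafilter. Sequences are considered along this ultrafilter.

A *point* is now a sequence $x=(x_n)$ in $G$. A *limit domain* is a sequence $V=(V_n)$ of subdomains of $U$. Levels, orthogonality, transversality and isolation make sense for limit domains. A *position* in $V$ is a class of sequences in the spaces $CV_n$ modulo bounded distance.

A point $x$ has a position $x_V$ in each $V$, and if $V\pitchfork W$ there is a position $\rho^W_V$. By (H1), $x_V=\rho^W_V$ or $x_W=\rho^V_W$. We say that $V$ *separates* $x$ and $y$ if $x_V\ne y_V$. We let $b\in B$ act through lifts of $\varphi_n(b)$ to $G_U$. By proposition 1.4(1), this gives a genuine action on limit domains and on positions.

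**Step 1: choice of a base point.** Let $\mathrm{Big}(x)$ be the $B$-invariant set of limit domains that separate two points of $Bx$. It is never empty. Indeed, if it were, then $\sup_{W\sqsubseteq U}d_W(x_n,\varphi_n(s)x_n)$ would be bounded for each $s\in S$. As the preimage of $Q$ fills $U$, proposition 1.4(2) would make infinitely many of the restrictions conjugate.

Let $\ell$ be the highest level in $\mathrm{Big}(x)$. By (H4), only finitely many limit domains of level $\ell$ separate two given points of $Bx$. Each orbit in $\mathrm{Big}(x)$ has a member that separates $x$ from some $sx$. So there are finitely many orbits of level $\ell$. Choose $x$ to minimize first $\ell$ and then this number of orbits. Fix $V\in\mathrm{Big}(x)$ of level $\ell$, with orbit $\mathcal Y$ and stabilizer $B_V$.

Let $y,z\in Bx$, let $p$ be any point, and put $x'=\mu(y,z,p)$. If two of the three points have the same position in $W$, then $x'$ has that position too. Hence $\mathrm{Big}(x')\subset\mathrm{Big}(x)$. So we reach a contradiction if we can choose $y,z,p$ so that

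$$\text{the family }(x'_W)_{W\in\mathcal Y}\text{ is } B\text{-invariant.}\tag{$*$}$$

We record a fact about $D\in\mathcal D$. Suppose that $\varphi_n$ is conjugation by $g_n$ on $D$. Lifts of the $g_n$ form a point $p^D$ whose family of positions is $D$-invariant. Each $e\in D$ acts through conjugates of a fixed element of $G$. If $W\pitchfork eW$, then (H1) and invariance show that $p^D_W$ is $\rho_W^{eW}$ or $\rho_W^{e^{-1}W}$. With lemma 2.4 this gives

$$p^D_W=\rho_W^{eW}=\rho_W^{e^{-1}W}\qquad(e\in D,\ W\pitchfork eW).\tag{$**$}$$

**Step 2: $V$ is not isolated.** Every cyclic subgroup of $B_V$ is mapped by some $\varphi_n$ into the stabilizer of a non-isolated domain. By proposition 1.7, $B_V$ is finite or reducible. So it has infinite index in $B$.

Let $\Omega$ be the $B$-set of families of positions $(\alpha_W)_{W\in\mathcal Y}$ that differ from $(x_W)$ in finitely many places. We show that each $D\in\mathcal D$ fixes an element of $\Omega$. Put $t_W=p^D_W$ if $W$ separates two points of $Dx$, and $t_W=x_W$ otherwise. The family $t$ is $D$-invariant. Since $D$ is f.g., the domains of the first kind form finitely many $D$-orbits. By $(**)$ and (H1), two members of one $D$-orbit that both separate $x$ from $p^D$ cannot be transverse. So each orbit contains at most $\nu$ such members, and $t\in\Omega$.

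For a position $a$ in $V$, let $H_a$ be its stabilizer in $B_V$, and let $A^a=\{\alpha:\alpha_V=a\}$. If $g\alpha\in A^a$ and $g\beta\notin A^a$, then $\alpha$ and $\beta$ differ at $g^{-1}V$, and $g^{-1}a=\alpha_{g^{-1}V}$. This leaves finitely many cosets $H_ag$. So $(A^a,H_a)$ is a wall, and it is trivial by lemma 2.3.

The sets $B_a=\{g:(gx)_V=a\}$ partition $B$, and at least two are non-empty. Each non-empty one contains an element $g$ such that $V$ separates $gx$ from some $gsx$, and these elements $g$ form a $B_V$-finite set. So the non-empty $B_a$ form finitely many $B_V$-orbits.

As $B$ is not $B_V$-finite, the sets $B_a$ cannot all be $H_a$-finite. Hence there is a position $a$ for which $B\setminus B_a$ is $B_V$-finite. It is unique, so it extends to an invariant family $(a_W)_{W\in\mathcal Y}$. The set $F=\{W\in\mathcal Y:x_W\neq a_W\}$ is finite.

The orbit $\mathcal Y$ is infinite. By Neumann's lemma on coverings by cosets, there are $b,b'\in B$ with $F$, $bF$, $b'F$ pairwise disjoint. Then $x'=\mu(x,bx,b'x)$ has $x'_W=a_W$ for all $W\in\mathcal Y$. This is $(*)$.

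**Step 3: $V$ is isolated.** Now the members of $\mathcal Y$ are pairwise transverse. Declare $W\sim_{V'}W'$ if $\rho^W_{V'}=\rho^{W'}_{V'}$. The first hypothesis of lemma 2.2 is (H1), applied to a point of a product region. For the second, choose $y,z\in Bx$ separated by $W$. By (H1), $\rho^W_{V'}\in\{y_{V'},z_{V'}\}$ for all $V'\ne W$, so $\rho^W_{V'}=x_{V'}$ for all but finitely many $V'\in\mathcal Y$.

Let $T$ be the resulting tree. By $(**)$ no element of a group $D\in\mathcal D$ is hyperbolic in $T$. Since $D$ is f.g., it is elliptic. There are three cases.

*(a) $|\mathcal Y|\geq2$ and $\sim_V$ has one class.* Then $a_W=\rho^{W'}_W$, for $W'\ne W$, is an invariant family. By (H1) any point differs from it in at most one place. Choose $p$ in the product region of $V$ with $p_V=a_V$; it differs from the family nowhere. Choose $b$ so that $x$ and $bx$ do not differ from the family at the same place. Then $\mu(x,bx,p)$ satisfies $(*)$.

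*(b) $\mathcal Y=\{V\}$ and $B$ fixes a position $p_V$.* Choose $s\in S$ that minimizes the Gromov product of $x$ and $sx$ at $p$ in $CV_n$, and put $x'=\mu(x,sx,p)$. Each $t\in S$ moves $p$ a bounded amount in $CV_n$, and the geodesics $[p,x]$ and $[p,tx]$ fellow travel at least as far as $x'$. So $t$ fixes $x'_V$, which is $(*)$.

*(c) In the remaining cases we construct a forbidden splitting.* Either $\mathcal Y=\{V\}$ and $B$ fixes no position, or $T$ is a minimal splitting of $B$. Let $C_1,\dots,C_r$ be the stabilizers of representatives of the $B_V$-orbits of edges at $V$, with $r=0$ in the first case. Each $C_i$ fixes the position $a_i$ that corresponds to its edge. Since $B$ is f.g., $B_V$ is generated by the $C_i$ and a non-empty finite set $F$.

Represent $a_i$ by $(a_{i,n})$. Choose $o_n\in CV_n/K_U$ to minimize, up to an error of 1,

$$\lambda_n=\max\{\,d(o_n,\varphi_n(f)o_n),\ d(o_n,a_{i,n})\ :\ f\in F,\ i\le r\,\}.$$

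If $\lambda_n$ were bounded, $B_V$ would fix a position equal to every $a_i$, and we would be in case (a) or (b). So $\lambda_n\to\infty$. After rescaling by $\lambda_n$ we obtain an action of $B_V$ on an $\mathbb R$-tree $Y$, in which $C_i$ fixes a point $\bar a_i$. By the choice of $o_n$, no point of $Y$ is both fixed by $B_V$ and equal to every $\bar a_i$.

Suppose that $g$ and $h$ fix an arc of $Y$. Then $\varphi_n(g)$ and $\varphi_n(h)$ translate the middle of a long approximating segment, up to a uniformly bounded error. So their commutator moves two distant points a uniformly bounded amount. By proposition 1.4(4) and the injectivity of $\varphi_n$, an arc stabilizer has finitely many commutators. It therefore contains no $F_2$.

By proposition 1.7(4), subgroups without $F_2$ are virtually polycyclic. They satisfy the ascending chain condition, so none is properly contained in a conjugate of itself. Each of them is virtually cyclic or wide.

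If $B_V$ fixes a point of $Y$, then $r>0$ and some $C_i$ fixes an arc. If $B_V$ preserves a line and $r>0$, then $B_V$ contains no $F_2$. In either case an edge of $T$ gives a forbidden splitting. If $r=0$, then $B$ preserves no line, because it is not virtually polycyclic.

So we may assume that $B_V$ fixes no point and preserves no line. Consider the $C_i$ together with the conjugates of members of $\mathcal D$ that fix $V$ and no edge of $T$. They form finitely many conjugacy classes in $B_V$. The latter groups are f.g., and their elements have bounded translation length in $CV_n$, so they are elliptic in $Y$.

We apply Guirardel's theorem ([Gu], theorem 5.1 and corollary 5.2). It concerns a group that is f.g. relative to finitely many elliptic subgroups and acts minimally on an $\mathbb R$-tree other than a point or a line. If arc stabilizers are f.g., satisfy the ascending chain condition, and are not properly contained in their conjugates, then the group splits, relative to those subgroups, over a subgroup that fixes an arc or is an extension of such a subgroup by a cyclic group.

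This gives a relative splitting of $B_V$ over a virtually polycyclic subgroup. Refine $T$ by it and collapse the old edges. The result is a forbidden splitting of $B$. ∎

## §3. The JSJ decomposition of a section

We recall what we need from [GL1]. Fix a class $\mathcal A$ that is closed under conjugation and subgroups, and a finite family of f.g. subgroups. Consider the trees over $\mathcal A$ relative to this family. A subgroup is *universally elliptic* if it is elliptic in all of them. A *JSJ tree* has universally elliptic edge groups, and its vertex groups are elliptic in every other tree with that property.

- **(J1)** A finitely presented group has a JSJ tree with f.g. edge and vertex groups ([GL1], theorem 2.20). We take it *reduced*: an edge whose group equals that of an endpoint projects to a loop. Two JSJ trees have the same elliptic subgroups. If they are reduced, each edge group of one lies in an edge group of the other ([GL2], §4).
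- **(J2)** Let $\mathcal A$ be the class of virtually cyclic groups. A vertex group $S$ that is not universally elliptic, and not virtually abelian, is *QH*: it is an extension of the fundamental group of a compact hyperbolic 2-orbifold by a finite group. An element of infinite order in $S$ is universally elliptic exactly when it lies in a boundary subgroup. Splittings of $S$ over $\mathcal A$ relative to its boundary are dual to disjoint essential simple closed geodesics. A QH vertex group of any tree in the class is elliptic in a JSJ tree ([GL1], §5 and theorem 6.5).

Let $Q$ be a section and $\mathcal P$ its family of products. Families of subgroups are closed under conjugation, and "finite" means finitely many conjugacy classes. Let $\mathcal G\le Out(Q)$ preserve the conjugacy class of each product. Let $\mathcal O\lhd\mathcal G$ consist of the elements that are inner on each product. Call a f.g. subgroup *bounded* if a finite index subgroup of $\mathcal O$ is inner on it. This notion is $\mathcal G$-invariant.

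For a finite family $\mathcal H$ of bounded subgroups, let $T_1(\mathcal H)$ be a JSJ tree over virtually cyclic subgroups relative to $\mathcal P\cup\mathcal H$. Let $\mathcal S(\mathcal H)$ be its family of vertex groups that are not universally elliptic. They are QH, because virtually abelian groups of rank at least two lie in products. Call $\mathcal H$ *admissible* if $Q$ does not split over a finite group relative to $\mathcal P\cup\mathcal H$.

**Lemma 3.1.** *If admissible families exist, there is one, $\mathcal H_0$, such that $\mathcal S(\mathcal H)$ and its boundary subgroups are the same for all $\mathcal H\supset\mathcal H_0$. These data are $\mathcal G$-invariant.*

*Proof.* Let $m(\mathcal H)$ be the sum, over the orbifolds of $\mathcal S(\mathcal H)$, of the maximal number of disjoint essential simple closed geodesics. Suppose that $\mathcal H\subset\mathcal H'$ are admissible. By (J2), each $S'\in\mathcal S(\mathcal H')$ is elliptic in $T_1(\mathcal H)$. It is not universally elliptic, so it lies in some $S\in\mathcal S(\mathcal H)$. The action of $S$ on $T_1(\mathcal H')$ is dual to a possibly empty family of geodesics, and $S'$ is the group of a complementary piece.

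The boundary subgroups of this piece are universally elliptic relative to $\mathcal H'$, so they are boundary subgroups of $S'$. They are all of them, since an orbifold group splits over a finite group relative to a proper part of its boundary, but not relative to all of it. Thus $m(\mathcal H')\le m(\mathcal H)$, with equality only if the data coincide.

Take $\mathcal H_0$ with $m$ minimal. For $\theta\in\mathcal G$, compare both $\mathcal H_0$ and $\theta\mathcal H_0$ with their union. ∎

If admissible families exist, fix any $\mathcal H\supset\mathcal H_0$. Otherwise take $\mathcal H=\emptyset$. Write $T_1$ and $\mathcal S$ for the corresponding tree and family. In both cases $\mathcal S$ is $\mathcal G$-invariant and independent of the choices.

For an orbifold $\Sigma$, let $MCG(\Sigma)$ be the group of outer automorphisms of $\pi_1(\Sigma)$ that permute the conjugacy classes of boundary subgroups. Members of $\mathcal S$ are self-normalizing, and their finite fibers are characteristic. So a finite index subgroup of $\mathcal G$ has a homomorphism

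$$\eta_Q\ \text{ to }\ \prod MCG(\Sigma),$$

with one factor for each conjugacy class in $\mathcal S$.

Let $\mathcal E$ be the family of commensurators of those infinite edge groups of $T_1$ that are not reducible. Such an edge group contains a loxodromic element for an acylindrical action on its eyrie. So the members of $\mathcal E$ are virtually cyclic and self-normalizing. They are elliptic in $T_1$. By (J1), $\mathcal E$ is invariant under the automorphisms that preserve $\mathcal H$.

Let $\mathcal A$ consist of the finite subgroups and the subgroups of members of $\mathcal P\cup\mathcal E$. The *JSJ tree of the section* is a reduced JSJ tree $T$ over $\mathcal A$ relative to $\mathcal P\cup\mathcal E\cup\mathcal H\cup\mathcal S$. All groups in $\mathcal A$ are universally elliptic for this class of trees. So the vertex groups of $T$ are elliptic in every tree of the class, and in particular in $T_1$.

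**Proposition 3.2.** *A finite index subgroup $\mathcal M$ of $\mathcal O\cap\ker\eta_Q$ is inner on every vertex group of $T$ and on every member of $\mathcal P\cup\mathcal E$.*

*Proof.* We pass to finite index subgroups freely. Virtually cyclic groups have finite outer automorphism groups. For $S\in\mathcal S$, the map from $Out(S)$ to the outer automorphism group of the orbifold group has finite kernel. So we may assume that our automorphisms are inner on all members of $\mathcal P\cup\mathcal E\cup\mathcal H\cup\mathcal S$. They are then inner on the infinite groups in $\mathcal A$, and they preserve the family of subgroups that are elliptic in $T$.

As $T$ is reduced, its finite vertex groups are maximal elliptic subgroups. So are its vertex groups outside $\mathcal A$, which fix a unique vertex and are self-normalizing. We may assume that the conjugacy classes of all these groups are preserved. This deals with the virtually cyclic ones.

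It remains to treat a vertex group $B=Q_v\notin\mathcal A\cup\mathcal S$ that is not virtually cyclic. It is not reducible. It lies in no $S\in\mathcal S$, because $S$ is elliptic in $T$ and $B$ is maximal elliptic. So it lies in a universally elliptic vertex group of $T_1$, and it contains no member of $\mathcal S$.

Let $\mathcal D$ consist of the infinite edge groups at $v$, and of the members of $\mathcal P\cup\mathcal E\cup\mathcal H$ that fix only $v$, taken up to conjugacy in $B$. This is a finite family of f.g. groups, and our automorphisms are inner on each of them. A product either fixes only $v$, or meets $B$ in a subgroup of an edge group at $v$. So every reducible subgroup of $B$ is conjugate into a member of $\mathcal D$.

A splitting of $B$ relative to $\mathcal D$ refines $T$. If its edge group is reducible, the refinement is in the class of trees that defines $T$, and $B$ is not elliptic in it. This is impossible. If the edge group is virtually cyclic, collapsing the old edges gives a tree in the class that defines $T_1$, in which $B$ is not elliptic. This is impossible too. Theorem 2.1 now shows that a finite index subgroup is inner on $B$. ∎

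**Lemma 3.3.** *Let $L\le Q$ act without inversions on a connected graph, with finitely many orbits of edges and self-normalizing vertex stabilizers. Let $\mathcal N\le Out(L)$ consist of the elements that are inner on all vertex stabilizers.*

*Then $\mathcal N$ is the quotient of a group $\tilde{\mathcal N}$ by a f.g. abelian normal subgroup. The group $\tilde{\mathcal N}$ acts on $\prod_e Z_L(L_e)$, where $e$ ranges over representatives of the edge orbits, and the stabilizer of $(1,\dots,1)$ is trivial.*

*Proof.* A *marking* of an automorphism $\varphi$ is a family of elements $g_v\in L$, indexed by the vertices, such that $\varphi$ is conjugation by $g_v$ on $L_v$, and $g_{hv}=\varphi(h)g_vh^{-1}$ for $h\in L$. If $\varphi$ represents an element of $\mathcal N$, a marking can be chosen on orbit representatives and extended by this formula. Marked automorphisms form a group under

$$(\varphi,(g_v))\,(\psi,(h_v))=(\varphi\psi,(\varphi(h_v)g_v)).$$

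For an edge $e$ from $v$ to $w$, this group acts on $Z_L(L_e)$ by

$$z\mapsto g_v^{-1}\varphi(z)g_w.$$

An element fixes $(1,\dots,1)$ exactly when $g_v$ is constant, and then $\varphi$ is conjugation by that constant. These elements act trivially. Let $\tilde{\mathcal N}$ be the quotient by them.

The kernel of $\tilde{\mathcal N}\to\mathcal N$ is represented by markings of the identity. These form a finite product of centers of vertex stabilizers, which is f.g. by proposition 1.7(4). ∎

For $W=W_1*\dots*W_k*F_r$, let $FR(W)$ be the group of outer automorphisms that are inner on each $W_i$. Consider groups of the form $A/A_0$, where $A_0$ is a f.g. abelian normal subgroup. Such a group is

- of *twist type* if $A$ is a subgroup of the centralizer in $Q$ of an infinite edge group of $T$;
- of *free type* if $A\le FR(W)$, where each $W_i$ is the quotient of a subgroup of $Q$ by a finite group.

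**Theorem 3.4.** *The group $\mathcal O\cap\ker\eta_Q$ has a finite subnormal series whose factors are finite, of twist type, or of free type. If all edge groups of $T$ are infinite, then it has a finite index subgroup $A/A_0$, where $A$ lies in a finite product of centralizers of edge groups and $A_0$ is f.g. abelian.*

*Proof.* Remove from $T$ the open edges whose stabilizers have order at most $k$. Call the stabilizers of the components the *$k$-factors*. A subgroup of order greater than $k$ preserves at most one component. So a $k$-factor whose component contains an edge is self-normalizing, and a conjugation that carries such a subgroup of it into it comes from the factor itself.

The automorphisms in $\mathcal M$ permute these $k$-factors. Indeed, for $\theta\in\mathcal M$ there is an equivariant map from $T$ to the tree obtained from $\theta T$ by collapsing its components, and this map is constant on each component of $T$. We may therefore assume that $\mathcal M$ preserves the conjugacy class of every factor.

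Let $\mathcal M_k\le\mathcal M$ consist of the elements that are inner on all $k$-factors. Then $\mathcal M_0=1$. Let $k_0$ be the largest order of a finite edge group, or $0$ if there is none. The group $\mathcal M/\mathcal M_{k_0}$ embeds in a finite product of groups $Out(L)$, where $L$ is a $k_0$-factor. Likewise $\mathcal M_k/\mathcal M_{k-1}$ embeds in such a product over the $(k-1)$-factors. Only components that contain an edge contribute. It suffices to treat the image in each $Out(L)$.

*Infinite edge groups.* Let $L$ be a $k_0$-factor. For each edge $e$ of its component, choose equivariantly a member $P_e$ of $\mathcal P\cup\mathcal E$ that contains the normalizer of $Q_e$. It exists by proposition 1.7. For each vertex $v$ of the component, put $D_v=Q_v$ if $Q_v\notin\mathcal A$. Otherwise choose equivariantly $D_v\in\mathcal P\cup\mathcal E$ containing $Q_v$.

All these groups are self-normalizing. They are elliptic in $T$ and contain an infinite subgroup of $L$, so they lie in $L$. Take them as the vertices of a graph, with one edge from $D_v$ to $P_e$ for each endpoint $v$ of $e$. This graph is connected, and that edge has stabilizer $Q_e$. Lemma 3.3 applies.

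Since $Z_L(Q_e)\le P_e$, the action on this centralizer is $z\mapsto g_{D_v}^{-1}g_{P_e}z$, which is a left translation. So $\tilde{\mathcal N}$ embeds in a product of centralizers of edge groups. This gives factors of twist type, and it proves the last assertion of the theorem.

*Edge groups of order $k$.* Let $L$ be a $(k-1)$-factor. In its component, collapse the edges with stabilizers of order greater than $k$. We get a tree $T_L$ whose edge groups have order $k$ and whose vertex groups are $k$-factors. We may assume that it is not a point.

Suppose that some vertex group of $T_L$ has order $k$. As $T$ is reduced, all vertex and edge groups of $T_L$ then equal one finite group $F$, and $L/F$ is a f.g. free group. The map $Out(L)\to Out(L/F)$ has finite kernel, so we obtain a finite factor and a factor of free type.

Otherwise the vertex groups are self-normalizing, and lemma 3.3 applies to $T_L$. Let $e$ be an edge from $v$ to $w$, and let $F=L_e$. The group $W=N_L(F)/F$ acts on the fixed subtree of $F$ with trivial edge groups and finitely many orbits of edges. So it is a free product of vertex groups and a f.g. free group.

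For a marked automorphism, the map $\alpha:z\mapsto g_v^{-1}\varphi(z)g_v$ preserves $N_L(F)$. On the stabilizer of a vertex $u$ fixed by $F$, it is conjugation by $g_v^{-1}g_u\in Z_L(F)$. Put $z_e=g_v^{-1}g_w$. The assignment

$$W\xrightarrow{\ \alpha\ }W,\qquad s\mapsto s,\qquad t\mapsto z_et$$

defines a homomorphism $\tilde{\mathcal N}\to FR(W*\langle s,t\rangle)$. An element of its kernel has $z_e\in F$. Take these homomorphisms for all orbits of edges. Their common kernel moves $(1,\dots,1)$ inside the finite set $\prod L_e$, so it is finite by lemma 3.3. Hence $\mathcal N$ has a series with finite factors and factors of free type. ∎

## §4. A higher rank JSJ decomposition of an HHG

We form a finite rooted tree of groups, called the *pieces* of $G$. The root is the product $G$. The children of a product are its sections $Q_i$. The children of a section are representatives of the conjugacy classes of its products. The process terminates, because the members of a complete family in $U$ have lower level than $U$.

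By propositions 1.7(3) and 1.8, a finite index subgroup $Out^0(G)$ has compatible homomorphisms $r_X:Out^0(G)\to Out(X)$ to all pieces $X$. For each section $Q$ we apply section 3 with $\mathcal G=r_Q(Out^0(G))$. The pieces, together with the JSJ trees of the sections, form our *higher rank JSJ decomposition*.

The pieces, the lattices $\Lambda$ up to finite index, and the QH groups with their boundaries are canonical. The trees themselves involve choices. Let $\Sigma_1,\dots,\Sigma_p$ be the orbifolds of all the sections, and let $\Lambda_1,\dots,\Lambda_q$ be the lattices of all the products.

**Theorem 4.1.** *Let $G$ be an HHG in which the stabilizer of each domain acts weakly acylindrically on that domain. Restriction and projection define a homomorphism*

$$\eta:Out^0(G)\longrightarrow\prod_{i=1}^p MCG(\Sigma_i)\times\prod_{j=1}^q GL(\Lambda_j)$$

*on a finite index subgroup of $Out(G)$. Its kernel has a finite subnormal series in which every factor is f.g. virtually abelian, of twist type, or of free type. Factors of free type come only from sections whose JSJ trees have finite edge groups.*

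*Proof.* After shrinking $Out^0(G)$, the maps $\eta_Q$ and the maps to $GL(\Lambda)$ of proposition 1.8 are all defined. Together they form $\eta$.

List the pieces as $X_1,\dots,X_m=G$, with children before their parents. Put

$$\mathcal K_j=\ker\eta\cap\bigcap_{i\le j}\ker r_{X_i}.$$

Then $\mathcal K_0=\ker\eta$ and $\mathcal K_m=1$. The quotient $\mathcal K_{j-1}/\mathcal K_j$ embeds in $Out(X_j)$, and its elements act trivially on the children of $X_j$. If $X_j$ is a product, it lies in the kernel in proposition 1.8. If $X_j$ is a section $Q$, it lies in $\mathcal O\cap\ker\eta_Q$, and theorem 3.4 applies. ∎

**Theorem 4.2.** *With the assumptions of theorem 4.1, every subgroup of $Out(G)$ is virtually polycyclic or contains $F_2$.*

*Proof.* Say that a group *has the alternative* if all its subgroups satisfy this dichotomy. The property passes to subgroups, extensions and finite index overgroups. It also passes to quotients by virtually polycyclic normal subgroups, since a copy of $F_2$ meets such a subgroup trivially.

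The group $GL_n(\mathbb Z)$ has the alternative, by the theorems of Tits and Mal'cev. So do the outer automorphism groups of closed surface groups ([Mc], [BLM]) and of f.g. free groups [Ho]. A hyperbolic 2-orbifold group has a characteristic finite index subgroup $\Pi$ of one of these two kinds, with trivial centralizer. Its outer automorphism group is therefore the quotient of a subgroup of $Out(\Pi)$ by a finite group. Hence the target of $\eta$ has the alternative.

Sections have it by proposition 1.7(4), and so groups of twist type have it. Horbez ([Ho], §6) proves that $FR(W)$ has the alternative whenever all the groups $W_i$ and $W_i/Z(W_i)$ have it. Our $W_i$ have it, so their centers are f.g. and the central quotients have it too. Thus groups of free type have the alternative, and theorem 4.1 completes the proof. ∎

**Corollary 4.3.** *Every locally virtually nilpotent subgroup of $Out(G)$ is f.g. and virtually nilpotent. In particular, in the case without QH and virtually abelian vertex groups of theorems 2.8, 3.1 and 3.2 in [Se3], $Out(G)$ is finitely generated.*

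*Proof.* Such a subgroup contains no $F_2$, so it is virtually polycyclic, and hence f.g. In the cited cases Sela proves that $Out(G)$ is locally virtually nilpotent. ∎

We call $G$ *single ended* if each of its sections $Q$ has a finite family $\mathcal H$ of bounded subgroups with this property: relative to $\mathcal P\cup\mathcal H$, the group $Q$ does not split over a subgroup that is finite or whose centralizer contains $F_2$.

The reason for the second condition is that such an edge group looks finite from a lower domain, on which the free group acts and the edge group has bounded displacement. One-ended hyperbolic groups are single ended. So is every $G$ with finite $Out(G)$, whatever its sections are.

**Theorem 4.4.** *If $G$ is single ended, then $\ker\eta$ is virtually polycyclic. Moreover, for some $n$ there is a homomorphism*

$$Out^0(G)\longrightarrow\prod_{i=1}^p MCG(\Sigma_i)\times GL_n(\mathbb Z)$$

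*whose kernel is f.g. and virtually abelian.*

*Proof.* In each section, include the given family in the family $\mathcal H$ of section 3. By lemma 3.1 this does not change $\eta$. Now every edge group of $T$ is infinite, and its centralizer is virtually polycyclic by proposition 1.7(4). So all factors in theorem 4.1 are virtually polycyclic.

Let $N$ be a characteristic polycyclic subgroup of finite index in $\ker\eta$. The group $Aut(N)$ is linear over $\mathbb Z$ [Au]. Combine $\eta$ with the conjugation action on $N$, and put all the linear factors into one $GL_n(\mathbb Z)$. The new kernel is the centralizer of $N$ in $\ker\eta$, which contains $Z(N)$ with finite index. ∎

A group that acts properly and cocompactly on a product of unbounded hyperbolic spaces, as in sections 1 and 2 of [Se3], is an HHG whose domains are the factors.

**Corollary 4.5.** *Let $G$ be such a group, with weakly acylindrical actions on the factors, and suppose that $G$ is single ended. Suppose also that only finitely many elements of $Out^0(G)$ are inner on all the sections. This holds, for example, if no factor is a quasi-line. Then $\ker\eta$ is f.g. and virtually abelian. If in addition there are no QH groups, $Out(G)$ is f.g. and virtually abelian.*

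*Proof.* By proposition 1.4(2) the sections are hyperbolic, so they have no products, and centralizers of infinite subgroups are virtually cyclic. By the last assertion of theorem 3.4, the image of $\ker\eta$ in each $Out(Q_i)$ is f.g. and virtually abelian. By assumption $Out^0(G)\to\prod Out(Q_i)$ has finite kernel. This proves the first claim. The assumption holds when $\Lambda=0$, by proposition 1.8.

If there are no QH groups, then $\mathcal O\cap\ker\eta_{Q_i}$ has finite index in the image of $Out^0(G)$ in $Out(Q_i)$. The same argument then applies to all of $Out^0(G)$. ∎

The finiteness assumption in corollary 4.5 is our counterpart of the absence of virtually abelian vertex groups, and it cannot be dropped. Let $A$ be the fundamental group of a closed hyperbolic 3-manifold with positive first Betti number. Choose $a,b\in A$ that generate non-conjugate maximal cyclic subgroups and have the same non-zero rational homology class. The group $\Gamma=\langle A,t\mid tat^{-1}=b\rangle$ is one-ended and hyperbolic, with no QH vertex.

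Put $G=\Gamma\times\langle z\rangle$. The twist $t\mapsto ta$ acts unipotently and non-trivially on the group of transvections $g\mapsto gz^{f(g)}$, where $f\in Hom(\Gamma,\mathbb Z)$. So $\ker\eta$ contains a Heisenberg group. In particular, "virtually polycyclic" cannot be replaced by "virtually abelian" in theorem 4.2 or in the first assertion of theorem 4.4.

**Question 1.** With the assumptions of theorem 4.1, is $Out(G)$ always finitely generated? This is known for special groups [Fi2].

**Question 2.** Does theorem 4.2 hold for all HHGs, with no acylindricity assumption?
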